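\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{\LARGE \bf On the Minimal Order of Lossless Approximations\\ of Dissipative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how many states a linear lossless system needs in order to imitate a dissipative system on a time horizon $\tau$ with error $\epsilon$. Sandberg, Delvenne, and Doyle gave an upper bound of order $\tau/\epsilon^2$ under decay and smoothness assumptions. We assume only a square-integrable impulse response, and show that the minimal order is governed by the eigenvalues of the operator that describes the supplied work. If $\sigma_n$ is the normalized tail of these eigenvalues, then $n$ states always leave an error of at least $\sigma_n$, while $Cn$ states achieve $\sqrt3\,\sigma_n$, with $C$ an absolute constant. The factor $\sqrt3$ is optimal, and $C$ cannot equal one. We also find the exact asymptotic order for long horizons and for high accuracy. For stable finite-dimensional systems it is $O(\tau\epsilon^{-2/3})$. As a by-product, every positive semidefinite Toeplitz matrix has a positive semidefinite Toeplitz approximation of rank $O(k)$ that is as accurate, in Frobenius norm, as its best unstructured rank-$k$ approximation. This answers a question of Kapralov, Lawrence, Makarov, Musco, and Sheth.
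\end{abstract}

\section{Introduction}
A sufficiently large network of inductors and capacitors can behave like a circuit with resistors for a long time. Sandberg, Delvenne, and Doyle \cite[Theorem~2]{SDD} turned this observation into a characterization: a linear system has arbitrarily accurate linear lossless approximations on all finite horizons exactly when it is dissipative. They assume that the impulse response $g$ is bounded, that $g\in L_1\cap L_2(0,\infty)$, and that $\dot g\in L_1(0,\infty)$. Their construction uses $O(\tau/\epsilon^2)$ states, after $\tau$ has been enlarged, depending on $\epsilon$, until the tail of $g$ is negligible.

The number of states is the physical cost of the approximation, so one would like to know its true value. Which property of the dissipative system determines it? How far is $\tau/\epsilon^2$ from the minimum? Are the assumptions on $g$ needed? The goal of this paper is to answer these questions.

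\subsection{Related work}
The same problem arises in open quantum systems, where a heat bath is replaced by finitely many undamped modes. Constructions based on orthogonal polynomials use a number of modes that grows linearly with the horizon \cite{deVega,Woods}. Far fewer modes may suffice if they are damped \cite{Huang25,Huang26}, but the model is then not lossless. Chen and Cai \cite{ChenCai} truncate the eigenfunction expansion of the correlation kernel. Their error is controlled by the eigenvalue tail that appears below, but their couplings vary with time. Finite-horizon reduction of conservative systems through discounted Hankel singular values is studied in \cite{Reynolds}.

The closest result that we know of is due to Kapralov, Lawrence, Makarov, Musco, and Sheth \cite[Theorem~2]{KLMMS}; see also \cite{MuscoSheth}. Let $T$ be a $d\times d$ positive semidefinite Toeplitz matrix with best rank-$k$ approximation $T_{[k]}$. They find a symmetric Toeplitz matrix $\tilde T$ with
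\begin{equation}
\|T-\tilde T\|_F\le(1+\eta)\|T-T_{[k]}\|_F+\delta\|T\|_F,\qquad
\rank\tilde T=\tilde O\big(k\eta^{-1}\log(1/\delta)\big),
\label{eq:KLMMS}
\end{equation}
where $\tilde O$ hides powers of $\log d$. They ask whether the term with $\delta$ can be removed, and what rank is needed. The bound (\ref{eq:KLMMS}) does not settle our problem. The matrix $\tilde T$ is not guaranteed to be positive semidefinite, as losslessness requires, and the rank bound diverges as the time grid is refined.

Several classical ideas are used here. The qualitative part of Theorem~\ref{thm:main} is close to Krein's extension theorem for positive definite functions \cite{Krein}. For $n=0$, its upper bound is a form of the majorant inequality with constant $3$, whose sharpness is due to Logan; see \cite[Chapter~7]{Montgomery}. The eigenvalue asymptotics behind Section~\ref{sec:asym} are of Szeg\H{o} and Widom type \cite{GS,Widom}; the new point there is that lossless systems attain the resulting lower bounds. The proofs also borrow almost invariant subspaces from work on almost commuting matrices \cite{Davidson}, the rotation between two nearby projections \cite[Section~I.4.6]{Kato}, and circulant averaging \cite{Chan}.

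\subsection{Contribution of the paper}
The first contribution is a two-sided estimate of the best approximation error (Theorem~\ref{thm:main}). It holds for every square-integrable dissipative response, every horizon, and every order, and its constants do not depend on the number of ports. It rests on a discrete-time result (Theorem~\ref{thm:frob}), which improves (\ref{eq:KLMMS}) to $\eta=\delta=0$, rank $O(k)$, and $\tilde T\ge0$.

The second contribution is the minimal order with its exact leading constant, as $\tau\to\infty$ (Theorem~\ref{thm:long}) and, for spectra with power-law decay, as $\epsilon\to0$ (Theorem~\ref{thm:power}).

\subsection{Organization}
Section~\ref{sec:finite} treats fixed horizons, in continuous and in discrete time. Section~\ref{sec:asym} contains the asymptotic results. The longer proofs are collected in the appendices.

\subsection{Notation}
The Euclidean norm and its induced norm are written $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius (Hilbert--Schmidt) norm. For matrix functions, $\|f\|_{L_2[0,\tau]}^2:=\int_0^\tau\|f(t)\|_F^2dt$. Matrix inequalities are in the semidefinite sense. Eigenvalues of positive semidefinite operators are listed in decreasing order and padded with zeros. Projections are orthogonal, and $j=\sqrt{-1}$.

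\section{Lossless Approximations on a Fixed Horizon}
\label{sec:finite}

\subsection{Problem formulation}
Let $G$ be the system $y(t)=\int_0^tg(t-s)u(s)ds$, where $g(t)\in\mathbb R^{p\times p}$ and $g\in L_2[0,\tau]$. We call $G$ \emph{dissipative on $[0,\tau]$} if $\int_0^\tau y^Tu\,dt\ge0$ for all $u\in L_2[0,\tau]$. A \emph{lossless system of order $n$} is
\begin{equation*}
\dot x=Jx+Bu,\qquad y_h=B^Tx,\qquad x(0)=0,\qquad J=-J^T\in\mathbb R^{n\times n},
\end{equation*}
and we identify it with its impulse response $h(t)=B^Te^{Jt}B$. Restriction to the controllable subspace leaves $h$ unchanged, so we need not impose controllability. A sum of lossless responses is lossless, and the orders add.

\begin{problem}
Determine the best error and the minimal order,
\begin{align*}
E_n(g,\tau)&:=\inf\{\|g-h\|_{L_2[0,\tau]}:\ h\text{ lossless of order at most }n\},\\
N(\tau,\epsilon)&:=\min\{n:\ E_n(g,\tau)<\epsilon\}.
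\end{align*}
\end{problem}

\begin{remark}
\label{rem:metric}
In \cite[Problem~1]{SDD}, the requirement is $\|y(t)-y_h(t)\|\le\epsilon\|u\|_{L_2[0,t]}$ for all $u$ and $t\le\tau$. With $f=g-h$, the least such $\epsilon$ is $\|\int_0^\tau ff^Tdt\|^{1/2}$. This equals $\|f\|_{L_2[0,\tau]}$ if $p=1$, and always lies between $p^{-1/2}\|f\|_{L_2[0,\tau]}$ and $\|f\|_{L_2[0,\tau]}$. In particular, the requirement cannot be met unless $g\in L_2[0,\tau]$, so our only assumption on $g$ is necessary.
\end{remark}

\subsection{Continuous-time systems}
Extend $g$ to negative times by $g(-t)=g(t)^T$, and define the \emph{work operator}
\begin{equation*}
(\mathcal T_gu)(t):=\int_0^\tau g(t-s)u(s)ds,\qquad u\in L_2[0,\tau].
\end{equation*}
It is self-adjoint and $\langle u,\mathcal T_gu\rangle=2\int_0^\tau y^Tu\,dt$. Thus $G$ is dissipative on $[0,\tau]$ exactly when $\mathcal T_g\ge0$. Furthermore,
\begin{equation}
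\|\mathcal T_g\|_F^2=2\int_0^\tau(\tau-t)\|g(t)\|_F^2dt\le2\tau\|g\|_{L_2[0,\tau]}^2.
\label{eq:HS}
\end{equation}
For a dissipative system, let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\mathcal T_g$, and put
\begin{equation*}
\sigma_n(g,\tau):=\Big(\frac1{2\tau}\sum_{i>n}\lambda_i^2\Big)^{1/2},\qquad
N_0(\tau,\epsilon):=\min\{n:\ \sigma_n(g,\tau)<\epsilon\}.
\end{equation*}
By the Schmidt--Eckart--Young theorem, $\sqrt{2\tau}\,\sigma_n$ is the Frobenius distance from $\mathcal T_g$ to the operators of rank at most $n$. By (\ref{eq:HS}), $\sigma_n$ is therefore $1$-Lipschitz in $g\in L_2[0,\tau]$. The same is clearly true of $E_n$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C\in\mathbb N$ with the following property. Let $p\ge1$, $\tau>0$, and $g\in L_2[0,\tau]$. Then $E_n(g,\tau)\to0$ as $n\to\infty$ if, and only if, $G$ is dissipative on $[0,\tau]$. In that case, for every $n\ge0$,
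\begin{equation}
E_n(g,\tau)\ge\sigma_n(g,\tau),\qquad E_{Cn}(g,\tau)\le\sqrt3\,\sigma_n(g,\tau).
\label{eq:main}
\end{equation}
Consequently, $N_0(\tau,\epsilon)\le N(\tau,\epsilon)\le CN_0(\tau,\epsilon/\sqrt3)$ for every $\epsilon>0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Theorem~\ref{thm:long} below shows that the constant in the lower bound is sharp. The next result shows that no choice of $C$ allows a factor smaller than $\sqrt3$, and that no constant factor allows $C=1$.

\begin{proposition}
\label{prop:sharp}
Let $p=1$ and $\tau=1$, and take suprema over dissipative $g$ for which the denominator is nonzero. Then
\begin{itemize}
\item[(i)] $\sup_gE_n/\sigma_k\ge\sqrt3$ for all $n,k\ge0$; and
\item[(ii)] $\sup_gE_n/\sigma_n\ge(2-o(1))\sqrt n$ as $n\to\infty$ through even integers.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:sharp}.
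\end{proof}

It follows from Theorem~\ref{thm:main} that, on a fixed horizon, no system covered by \cite[Theorem~2]{SDD} needs the full rate $\epsilon^{-2}$.

\begin{corollary}
\label{cor:bounded}
Suppose $G$ is dissipative on $[0,\tau]$ and $|\Tr g(t)|\le\gamma$ there. Then $N(\tau,\epsilon)\le\frac32C\gamma^2\tau/\epsilon^2$, and $N(\tau,\epsilon)=o(\epsilon^{-2})$ as $\epsilon\to0$.
\end{corollary}
\begin{proof}
The compression of $\mathcal T_g$ to the step functions of any partition of $[0,\tau]$ has trace at most $\gamma\tau$. Refining the partition gives $\sum_i\lambda_i\le\gamma\tau$. Hence $\lambda_{n+1}\le\gamma\tau/(n+1)$ and $\sigma_n^2\le\frac{\gamma}{2(n+1)}\sum_{i>n}\lambda_i$. The last sum is at most $\gamma\tau$ and tends to zero.
\end{proof}

\begin{example}
The response $g(t)=1-t$ is unstable and active. Still, it has arbitrarily accurate lossless approximations precisely when $\tau\le2$. Indeed, on $[-2,2]$ the function $1-|t|$ is a triangular wave with nonnegative Fourier coefficients. For $\tau>2$ we have $|g(\tau)|>g(0)$, which rules out $\mathcal T_g\ge0$.
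\end{example}

\begin{remark}
Time reversibility costs at most a factor of two in the order. Suppose $G$ is reciprocal, that is, $g=\Sigma g^T\Sigma$ for a diagonal matrix $\Sigma$ with entries $\pm1$. If $h$ is lossless of order $n$, then so is $\Sigma h^T\Sigma=(B\Sigma)^Te^{-Jt}B\Sigma$. The mean of the two is lossless, reciprocal, and at least as close to $g$ as $h$ is. It is time reversible because lossless reciprocal systems are \cite[Theorem~8]{Willems}. This quantifies \cite[Theorem~3]{SDD}.
\end{remark}

\begin{remark}
By the fluctuation-dissipation theorem \cite[Proposition~2]{SDD}, $\mathcal T_g$ is proportional to the covariance operator of the thermal noise of $G$. Up to the constants in (\ref{eq:main}), the number of lossless states is thus the number of principal components needed to reproduce that covariance.
\end{remark}

\subsection{Discrete-time systems and Toeplitz matrices}
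\label{sec:discrete}
We consider sequences $c=(c_t)_{t\in\mathbb Z}$ of real $p\times p$ matrices with $c_{-t}=c_t^T$, and write $T_d(c):=[c_{a-b}]_{a,b=0}^{d-1}$. A sequence is \emph{lossless of order $n$} if $c_t=B^TA^tB$ with $A\in\mathbb R^{n\times n}$ orthogonal. In that case
\begin{equation}
T_d(c)=F^TF,\qquad F:=[B,\ A^{-1}B,\ \dots,\ A^{1-d}B],
\label{eq:F}
\end{equation}
is positive semidefinite and has rank at most $n$.

Conversely, \emph{every positive semidefinite block Toeplitz matrix of rank $n$ equals $T_d(c)$ for a lossless sequence of order $n$.} To see this classical fact, write the matrix as $[F_a^TF_b]$ with $F_a\in\mathbb R^{n\times p}$. By the Toeplitz property, $F_av\mapsto F_{a-1}v$, $1\le a<d$, defines an isometry between subspaces of $\mathbb R^n$. Extend it to an orthogonal matrix $A$, and take $B=F_0$.

In the next two theorems and their proofs, $c$ is a lossless sequence of any order, $\lambda_i$ are the eigenvalues of $T_d(c)$, and $\rho_k^2:=\sum_{i>k}\lambda_i^2$. The constants $C_0$ and $C$ are absolute.

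\begin{theorem}
\label{thm:op}
For all $d\ge1$ and $k\ge0$, there is a lossless sequence $h$ of order at most $C_0k$ such that $\|T_d(c-h)\|\le C_0\lambda_{k+1}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:op}.
\end{proof}

\begin{theorem}
\label{thm:frob}
For all $d\ge1$ and $k\ge0$, there are lossless sequences $h$ and $h'$ of order at most $Ck$ such that
\begin{equation*}
\|T_d(c-h)\|_F\le\rho_k,\qquad d\sum_{|t|<d}\|c_t-h_t'\|_F^2\le3\rho_k^2.
\end{equation*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:frob}.
\end{proof}

In the notation of (\ref{eq:KLMMS}), the first inequality reads $\|T-\tilde T\|_F\le\|T-T_{[k]}\|_F$. The additive term can therefore be removed, and rank $O(k)$ suffices for all $d$ and $\eta$. Matrices of rank $k$ show that this order of growth is optimal.

\section{Exact Asymptotics of the Minimal Order}
\label{sec:asym}
In this section, $g\in L_2(0,\infty)$ and $G$ is dissipative on every horizon. Equivalently, the Fourier transform
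\begin{equation*}
S(\omega):=\int_{-\infty}^\infty g(t)e^{-j\omega t}dt
\end{equation*}
of the extended response, taken in the $L_2$ sense, is positive semidefinite almost everywhere. It is twice the Hermitian part of the frequency response, and $S(-\omega)=\overline{S(\omega)}$. Let $s_1(\omega),\dots,s_p(\omega)$ be its eigenvalues. We merge them into the nonincreasing function $s$ on $(0,\infty)$ that satisfies
\begin{equation*}
|\{x:s(x)>\theta\}|=\frac1{2\pi}\sum_{i=1}^p|\{\omega\in\mathbb R:s_i(\omega)>\theta\}|,\qquad\theta>0,
\end{equation*}
where $|\cdot|$ is Lebesgue measure. Define
\begin{equation*}
D(r):=\Big(\frac12\int_r^\infty s(x)^2dx\Big)^{1/2}.
\end{equation*}
The function $D$ is continuous, starts at $D(0)=\|g\|_{L_2(0,\infty)}$, tends to zero, and decreases strictly as long as it is positive.

\subsection{Long time horizons}
\begin{theorem}
\label{thm:long}
For every $r>0$, both $E_{\lfloor r\tau\rfloor}(g,\tau)$ and $\sigma_{\lfloor r\tau\rfloor}(g,\tau)$ tend to $D(r)$ as $\tau\to\infty$. Hence, for $0<\epsilon<\|g\|_{L_2(0,\infty)}$,
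\begin{equation*}
\lim_{\tau\to\infty}N(\tau,\epsilon)/\tau=D^{-1}(\epsilon).
\end{equation*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:long}.
\end{proof}

An asymptotically optimal design thus drops the frequencies and port directions that dissipate least, until the error budget is spent. It covers the rest with $\tau/2\pi$ states per unit of bandwidth.

\subsection{High accuracy}
\begin{theorem}
\label{thm:power}
Suppose $\omega^mS(\omega)\to S_\infty\ne0$ as $\omega\to+\infty$, for some real $m>1/2$. Put $\beta:=\pi^{-1}\Tr(S_\infty^{1/m})$ and fix $\tau_0>0$. Then, as $\epsilon\to0$ and uniformly in $\tau\ge\tau_0$,
\begin{equation*}
N(\tau,\epsilon)=(1+o(1))\,\tau\left(\frac{\beta^{2m}}{(4m-2)\epsilon^2}\right)^{1/(2m-1)}.
\end{equation*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:power}.
\end{proof}

\begin{example}
For a nonzero, stable, finite-dimensional dissipative system without direct term, $S$ is rational. Since $S\ge0$ for both signs of $\omega$, Theorem~\ref{thm:power} applies with an even integer $m\ge2$. Hence $N=O(\tau\epsilon^{-2/3})$. A unit resistor in parallel with a unit capacitor has $g(t)=e^{-t}$ and $S(\omega)=2/(1+\omega^2)$, so that
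\begin{equation*}
N(\tau,\epsilon)\sim\big(2/(3\pi^4)\big)^{1/3}\,\tau\,\epsilon^{-2/3}.
\end{equation*}
\end{example}

\begin{example}
The response $g(t)=\exp(-t^\alpha)$, $0<\alpha<1$, meets all the assumptions of \cite[Theorem~2]{SDD}. Here $S/2\pi$ is a symmetric stable density, so $S(\omega)\sim c_\alpha\omega^{-1-\alpha}$ with $c_\alpha>0$ \cite[Section~XVII.6]{Feller}. The minimal order is asymptotically proportional to $\tau\epsilon^{-2/(1+2\alpha)}$. Letting $\alpha\to0$ shows that the exponent $2$ in Corollary~\ref{cor:bounded} cannot be lowered.
\end{example}

\section{Conclusions}
We showed that the minimal order of a lossless approximation is determined, up to absolute constants, by the spectrum of the work operator. For long horizons, and for high accuracy when the spectrum decays like a power, we found its exact leading term. Two questions remain open. Our proof gives an enormous value of $C$, and we do not know how small $C$ can be. Also, for $p>1$ the sharp constants refer to the $L_2$ error of the impulse response. For the worst-case output error, our bounds lose a factor of at most $\sqrt p$ in $\epsilon$; see Remark~\ref{rem:metric}.

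\section{Appendices}

\subsection{Proof of Theorem~\ref{thm:op}}
\label{app:op}
Let $c_t=B^TA^tB$. If $\lambda_{k+1}=0$, the realization in Section~\ref{sec:discrete} proves the claim. Otherwise, put
\begin{equation*}
q:=1999d,\qquad\theta:=8\cdot10^5\lambda_{k+1}.
\end{equation*}
We construct a subspace of codimension $O(k)$ that is hard to excite and almost invariant under $A$. We then perturb $A$ to make the subspace invariant, and remove it.

\subsubsection{An averaged Gramian filter}
Define
\begin{equation*}
W_s:=\sum_{a=-s}^{s-1}A^aBB^TA^{-a},\quad\Gamma_s:=(I+W_s/\theta)^{-1},\quad L:=\Gamma_d^{-1/2},\quad Z:=\frac1q\sum_{s=d+1}^{d+q}\Gamma_s.
\end{equation*}
Inversion reverses the order of positive definite matrices. Hence $L\ge I$ and $0<Z\le\Gamma_d\le I$. Also, $W_{s-1}\le AW_sA^T\le W_{s+1}$ gives $\Gamma_{s+1}\le A\Gamma_sA^T\le\Gamma_{s-1}$. Summing over $s$ and telescoping, we get $-\Gamma_d/q\le AZA^T-Z\le\Gamma_d/q$. If $-\Gamma_d\le M\le\Gamma_d$, then $\|LM\|\le\|LML\|\le1$. Therefore
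\begin{equation}
\|LZ\|\le1,\qquad\|L(AZ-ZA)\|\le1/q.
\label{eq:Z}
\end{equation}

The matrix $W_{d+q}$ is a sum of $4000$ orthogonal conjugates of $FF^T$, with $F$ as in (\ref{eq:F}). By Weyl's inequalities, at most $4000k$ of its eigenvalues exceed $4000\lambda_{k+1}=\theta/200$. So there is a projection $Q_0$ of rank at most $4000k$ such that
\begin{equation}
0\le X:=I-Z\le I-\Gamma_{d+q}\le Q_0+I/200.
\label{eq:X}
\end{equation}

\subsubsection{An almost invariant subspace}
Round the rotation angles in the real normal form of $A$ to the nearest multiples of $\pi/q$. This gives an orthogonal matrix $A_0$ with $\|A-A_0\|\le2/q$ and $A_0^{2q}=I$. The average
\begin{equation*}
\bar X:=\frac1{2q}\sum_{i=0}^{2q-1}A_0^{-i}XA_0^i
\end{equation*}
commutes with $A_0$. Let $\mathcal N$ be the span of its eigenvectors with eigenvalues at most $1/100$, so that $A_0\mathcal N=\mathcal N$. By (\ref{eq:X}), $\bar X-I/200$ is bounded above by a positive semidefinite matrix of trace at most $4000k$. Taking the trace over $\mathcal N^\perp$ gives
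\begin{equation*}
\dim\mathcal N^\perp\le8\cdot10^5k.
\end{equation*}

We claim that $\|Zx\|\ge\|x\|/2$ on $\mathcal N$. By (\ref{eq:Z}) and $\|X-I/2\|\le1/2$,
\begin{equation*}
\|XA_0-A_0X\|\le1/q+\|A-A_0\|\le3/q.
\end{equation*}
Suppose $\|x\|=1$ and $x^TXx>1/2$. The nonnegative numbers $x^TA_0^{-i}XA_0^ix$ change by at most $3/q$ in each step, so they exceed $1/4$ for $0\le i\le q/12$. Then $x^T\bar Xx>1/96$, and $x\notin\mathcal N$. Thus $x^TZx\ge\|x\|^2/2$ on $\mathcal N$, which proves the claim.

Let $\Pi$ be the projection onto $Z\mathcal N$, and let $P:=I-\Pi$. As $Z$ is invertible, $\rank P\le8\cdot10^5k$. Take $z=Zx$ with $x\in\mathcal N$. Then $\|Lz\|\le\|x\|\le2\|z\|$. Moreover,
\begin{equation*}
Az=ZA_0x+w,\qquad w:=Z(A-A_0)x+(AZ-ZA)x,
\end{equation*}
where $ZA_0x\in Z\mathcal N$ and $\|w\|\le\|Lw\|\le6\|z\|/q$. Since $PAz=w-\Pi w$, we obtain
\begin{equation}
\|L\Pi\|\le2,\qquad\|LPA\Pi\|\le18/q.
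\label{eq:Pi}
\end{equation}

\subsubsection{The reduced system}
Write $\|M\|_L:=\|LML\|$. This norm is invariant under transposition, and it is submultiplicative because $L\ge I$. Put
\begin{equation*}
\Pi':=A\Pi A^T,\qquad P':=I-\Pi',\qquad Y:=P\Pi',\qquad Q:=\Pi\Pi'+PP'.
\end{equation*}
By (\ref{eq:Pi}), $\|LY\|\le18/q$ and $\|L\Pi'\|\le\|L\Pi\|+\|LY\|\le3$. The two off-diagonal blocks $\Pi AP$ and $PA\Pi$ of the orthogonal matrix $A$ have the same norm, since both norms are determined by the least singular value of the square diagonal block $\Pi A\Pi$. Thus $\|\Pi P'\|\le18/q$. From
\begin{equation*}
I-Q=P\Pi'+\Pi P'=Y\Pi'+\Pi P'\Pi-\Pi Y^T
\end{equation*}
we get $\|I-Q\|_L\le(54+72+36)/q=:\gamma<1/10$. In particular, $Q$ is invertible and $R:=Q(Q^TQ)^{-1/2}$ is orthogonal. Since $\|Q^TQ-I\|_L\le2\gamma+\gamma^2$, the binomial series shows that $K:=R-I$ satisfies
\begin{equation}
\|K\|_L\le(1+\gamma)(1-2\gamma-\gamma^2)^{-1/2}-1\le4\gamma\le1/d.
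\label{eq:K}
\end{equation}
The identity $Q\Pi'=\Pi Q$ implies that $Q^TQ$ commutes with $\Pi'$, and so $R\Pi'=\Pi R$. Hence the orthogonal matrix $\tilde A:=RA=A+KA$ commutes with $\Pi$ and $P$. The sequence
\begin{equation*}
h_t:=(PB)^T\tilde A^tPB
\end{equation*}
is therefore lossless of order $\rank P$.

\subsubsection{The error in the stored energy}
Let $u=(u_0,\dots,u_{d-1})$ be a unit vector. Run the recursions
\begin{equation*}
x_{i+1}=Ax_i+Bu_i,\qquad\tilde x_{i+1}=\tilde A\tilde x_i+Bu_i,\qquad x_0=\tilde x_0=0.
\end{equation*}
Then $u^TT_d(c)u=\|x_d\|^2$ and $u^TT_d(h)u=\|P\tilde x_d\|^2$. For $0\le i<d$, both $Ax_i$ and $A^{i+1-d}x_d$ have the form $\sum_{|a|<d}A^aBv_a$ with $\sum_a\|v_a\|^2\le1$. Since $\|L^{-1}W_dL^{-1}\|\le\theta$, it follows that
\begin{equation}
\|L^{-1}Ax_i\|\le\sqrt\theta,\qquad\|L^{-1}A^{i+1-d}x_d\|\le\sqrt\theta.
\label{eq:reach}
\end{equation}
The difference $\delta_i:=\tilde x_i-x_i$ satisfies the two recursions
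\begin{equation*}
\delta_{i+1}=\tilde A\delta_i+KAx_i,\qquad\delta_{i+1}=A\delta_i+KA(x_i+\delta_i).
\end{equation*}
By (\ref{eq:K}) and (\ref{eq:reach}), the first gives $\|\delta_i\|\le\sqrt\theta$ for $i\le d$. The second then gives
\begin{equation*}
|x_d^T\delta_d|=\Big|\sum_{i=0}^{d-1}(A^{i+1-d}x_d)^TK(Ax_i+A\delta_i)\Big|\le d\cdot\sqrt\theta\cdot\frac1d\cdot2\sqrt\theta=2\theta.
\end{equation*}
Finally, $\|\Pi\tilde x_d\|\le\|\Pi L\|\,\|L^{-1}x_d\|+\|\delta_d\|\le3\sqrt\theta$. Hence
\begin{equation*}
|u^TT_d(h-c)u|=\big|2x_d^T\delta_d+\|\delta_d\|^2-\|\Pi\tilde x_d\|^2\big|\le13\theta.
\end{equation*}
As $T_d(h-c)$ is symmetric, the theorem holds with $C_0=13\cdot8\cdot10^5$.

\subsection{Proof of Theorem~\ref{thm:frob}}
\label{app:frob}
We treat the two claims together, using the Euclidean seminorms
\begin{equation*}
\|f\|_\triangle^2:=\|T_d(f)\|_F^2=\sum_{|t|<d}(d-|t|)\|f_t\|_F^2,\qquad\|f\|_\square^2:=\frac d3\sum_{|t|<d}\|f_t\|_F^2.
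\end{equation*}
Let $\|\cdot\|_*$ denote either of them. We must find $h$ of order $O(k)$ with $\|c-h\|_*\le\rho_k$. Let $T_d'(f):=[f_{d+a-b}]_{a,b=0}^{d-1}$ be the lower left block of $T_{2d}(f)$. For $0<t<d$ it contains $f_t$ exactly $t$ times, so
\begin{equation}
3\|f\|_\square^2\le\|T_d(f)\|_F^2+2\|T_d'(f)\|_F^2.
\label{eq:three}
\end{equation}
For any matrix $M$ and orthogonal $U$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|M^TUM\|_F^2=\Tr(MM^TUMM^TU^T)\le\|MM^T\|_F^2.
\label{eq:CS}
\end{equation}
Since $T_d'(c)=F^TA^dF$, it follows that
\begin{equation}
\|c\|_\square\le\|c\|_\triangle\quad\text{for every lossless sequence }c.
\label{eq:major}
\end{equation}
This settles the case $k=0$, with $h=0$. From now on $k\ge1$.

\subsubsection{A first approximation}
The nonzero eigenvalues of $T_{2d}(c)$ are those of a sum of two orthogonal conjugates of $FF^T$. Its eigenvalue number $2k+1$ is thus at most $2\lambda_{k+1}$. Theorem~\ref{thm:op}, applied with $2d$ and $2k$, gives a lossless $h$ of order $n\le2C_0k$ such that $f:=c-h$ satisfies $\|T_{2d}(f)\|\le2C_0\lambda_{k+1}$. So there is an absolute integer $C_1\ge1$ with
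\begin{equation*}
n\le C_1k,\qquad(2k+n)\|T_{2d}(f)\|^2\le\kappa^2:=C_1k\lambda_{k+1}^2.
\end{equation*}
By the singular value decomposition, $F=F_1+F_2$ with $\rank F_1\le k$ and $\|F_2F_2^T\|_F=\rho_k$. In view of (\ref{eq:CS}), each of the blocks $M=T_d(f)$ and $M=T_d'(f)$ can be written $M=M_1+M_2$, with $\rank M_1\le2k+n$ and $\|M_2\|_F\le\rho_k$. If $Q$ projects onto the range of $M_1$, then
\begin{equation*}
\|M\|_F^2=\|QM\|_F^2+\|(I-Q)M_2\|_F^2\le\kappa^2+\rho_k^2.
\end{equation*}
Together with (\ref{eq:three}), this shows for both seminorms that
\begin{equation}
\|c-h\|_*^2\le\rho_k^2+C_1k\lambda_{k+1}^2,\qquad h\text{ of order at most }C_1k.
\label{eq:first}
\end{equation}

\subsubsection{A circulant correction}
Fix an integer $r\ge1$. For a symmetric matrix $M$, let
\begin{equation*}
\Phi(M):=\max\{\Tr(MY):\ Y\ge0,\ \rank Y\le r,\ \|Y\|_F\le1\}.
\end{equation*}
This is the Euclidean norm of the positive parts of the $r$ largest eigenvalues of $M$. It is sublinear and orthogonally invariant. Put $\Delta:=T_d(f)=T_d(c)-T_d(h)$. Since $\rank T_d(h)\le n$, the matrix $\Delta$ has at most $n$ negative eigenvalues. This fact and Weyl's inequalities give
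\begin{equation*}
\Phi(-\Delta)\le\kappa,\qquad\Phi(\Delta)\ge\zeta:=\Big(\sum_{i=C_1k+1}^{C_1k+r}\lambda_i^2\Big)^{1/2}.
\end{equation*}

Let $U_\pm(u_0,\dots,u_{d-1}):=(\pm u_{d-1},u_0,\dots,u_{d-2})$. For $0\le i<d$, let $\Sigma_i$ change the sign of the first $i$ blocks, so that $U_-^i=\Sigma_iU_+^i$. Since $\Delta$ is block Toeplitz,
\begin{equation*}
U_+^i\Delta U_+^{-i}+U_-^i\Delta U_-^{-i}=\Delta+\Sigma_i\Delta\Sigma_i.
\end{equation*}
Indeed, on each side the $(a,b)$ block is $2f_{a-b}$ if $a,b<i$ or $a,b\ge i$, and is zero otherwise. Put $\Delta_\pm:=d^{-1}\sum_{i=0}^{d-1}U_\pm^i\Delta U_\pm^{-i}$. Averaging the identity over $i$ yields
\begin{equation*}
\Phi(\Delta)\le\Phi(\Delta_+)+\Phi(\Delta_-)+\Phi(-\Delta).
\end{equation*}
Fix a sign for which $\Phi(\Delta_\pm)\ge(\zeta-\kappa)/2$.

As $U_\pm^d=\pm I$, the matrix $\Delta_\pm$ commutes with $U_\pm$. Each of its eigenspaces therefore splits into orthogonal $U_\pm$-invariant subspaces of dimension one or two. Select such subspaces in decreasing order of eigenvalue, until their total dimension is at least $r$ or the positive eigenvalues are exhausted. Let $Y$ be the part of $\Delta_\pm$ on the selected subspaces. Then
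\begin{equation*}
Y\ge0,\qquad\rank Y\le r+1,\qquad\|Y\|_F\ge(\zeta-\kappa)/2.
\end{equation*}
Since $Y$ commutes with $U_\pm$, it is block Toeplitz and $\Tr(\Delta Y)=\Tr(\Delta_\pm Y)=\|Y\|_F^2$. Write $Y=T_d(v)$ with $v$ lossless of order at most $r+1$. Then
\begin{equation}
\|f-v\|_\triangle^2=\|f\|_\triangle^2-\|Y\|_F^2.
\label{eq:gain1}
\end{equation}

For the other seminorm, recall that the Fej\'er kernel is a probability measure $\mu$ on $[-\pi,\pi]$ with $\int\cos(\xi t)d\mu(\xi)=1-|t|/d$ for integers $|t|<d$. The sequence $v^\xi_t:=v_t\cos(\xi t)$ is lossless of order at most $2r+2$, as a Kronecker product with a plane rotation shows. We have
\begin{equation*}
3\int\langle f,v^\xi\rangle_\square\,d\mu(\xi)=\langle f,v\rangle_\triangle=\|Y\|_F^2.
\end{equation*}
Choose $\xi$ with $\langle f,v^\xi\rangle_\square\ge\|Y\|_F^2/3$. By (\ref{eq:major}), $\|v^\xi\|_\square\le\|v\|_\square\le\|Y\|_F$. Hence
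\begin{equation}
\|f-v^\xi/3\|_\square^2\le\|f\|_\square^2-\|Y\|_F^2/9.
\label{eq:gain2}
\end{equation}

\subsubsection{Choice of the order}
Take $r=C_2k$, where $C_2$ is an integer with $\log(C_2/(C_1+1))\ge98C_1^2$. There are two cases.

If $\zeta\ge7\kappa$, then $\|Y\|_F\ge3\kappa$. By (\ref{eq:first})--(\ref{eq:gain2}), adding $v$ or $v^\xi/3$ to $h$ brings the squared error down to at most $\rho_k^2$.

If $\zeta<7\kappa$, we use that the sum of $1/i$ over $C_1k<i\le(C_1+C_2)k$ is at least $98C_1^2$. Some $i$ in this range then satisfies
\begin{equation*}
i\lambda_i^2\le\frac{49\kappa^2}{98C_1^2}=\frac{k\lambda_{k+1}^2}{2C_1}.
\end{equation*}
We apply (\ref{eq:first}) with $i-1\ge k$ in place of $k$.

In both cases we obtain a lossless sequence of order $O(k)$ with squared error at most $\rho_k^2+\frac k2\lambda_{k+1}^2$. Replacing $k$ by $2k$ completes the proof, because $\rho_{2k}^2+k\lambda_{2k+1}^2\le\rho_k^2$.

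\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}
If $h$ is lossless of order $n$, then $\langle u,\mathcal T_hu\rangle=\|\int_0^\tau e^{-Js}Bu(s)ds\|^2$. So $\mathcal T_h\ge0$ and $\rank\mathcal T_h\le n$. By (\ref{eq:HS}), an $L_2$ limit of lossless responses is dissipative on $[0,\tau]$, and
\begin{equation*}
\|g-h\|_{L_2[0,\tau]}\ge(2\tau)^{-1/2}\|\mathcal T_g-\mathcal T_h\|_F\ge\sigma_n(g,\tau)
\end{equation*}
for dissipative $g$. Since $\sigma_n\to0$, it only remains to prove the upper bound in (\ref{eq:main}). By rescaling time, we may assume $\tau=1$.

\subsubsection{Reduction to continuous responses}
For $\eta>0$, let $\phi$ be a smooth probability density supported in $[0,\eta]$, and put
\begin{equation*}
g_\eta(t):=\iint g\Big(\frac{t+a-b}{1+\eta}\Big)\phi(a)\phi(b)\,da\,db,\qquad|t|\le1.
\end{equation*}
This function is continuous and $g_\eta(-t)=g_\eta(t)^T$. The form $\langle u,\mathcal T_{g_\eta}u\rangle$ is the quadratic form of the dilated kernel $g((t-s)/(1+\eta))$ on $[0,1+\eta]$, evaluated at $u*\phi$. It is therefore nonnegative. Also, $g_\eta\to g$ in $L_2$ as $\eta\to0$. Since $E_{Cn}$ and $\sigma_n$ are Lipschitz, we may assume that $g$ is continuous on $[-1,1]$.

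\subsubsection{Sampling and passage to the limit}
Put $c_t:=g(t/d)$ for $|t|<d$. Then $T_d(c)\ge0$, so $c$ extends to a lossless sequence. The matrix $T_d(c)/d$ has the same nonzero eigenvalues as the integral operator with kernel $c_{\lfloor td\rfloor-\lfloor sd\rfloor}$ on $[0,1)^2$. This kernel converges uniformly to $g(t-s)$, so $\rho_n/d\to\sqrt2\,\sigma_n(g,1)$ as $d\to\infty$. Theorem~\ref{thm:frob} gives lossless sequences $h^{(d)}_t=B_d^TA_d^tB_d$ of order at most $Cn$ with
\begin{equation}
\limsup_{d\to\infty}\frac1d\sum_{|t|<d}\|c_t-h_t^{(d)}\|_F^2\le6\sigma_n(g,1)^2.
\label{eq:grid}
\end{equation}
In particular, $\|T_d(h^{(d)})\|_F=O(d)$. The matrices $B_d$ are therefore bounded, because
\begin{equation*}
d\|B_d\|_F^2=\Tr T_d(h^{(d)})\le\sqrt{Cn}\,\|T_d(h^{(d)})\|_F.
\end{equation*}

Take $A_d$ in real normal form, with scalar blocks $\pm1$ and plane rotations by angles $\omega_{d,i}/d\in[0,\pi]$. Along a subsequence, the block pattern is fixed, $B_d$ converges, and each $\omega_{d,i}$ converges in $[0,\infty]$. Consider the contribution of each block to the step function $s\mapsto h^{(d)}_{\lfloor sd\rfloor}$ on $[0,1)$.

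For a block $+1$, or a rotation with a finite limiting frequency, the contribution converges uniformly to a continuous-time lossless response of the same order. The other contributions converge weakly to zero in $L_2$. Indeed, they are bounded, and $|d^{-1}\sum_{t=a}^be^{j\omega t/d}|\le\pi/\omega$ for all $a\le b$ and $0<\omega\le\pi d$. A block $-1$ corresponds to $\omega=\pi d$.

The step functions thus converge weakly to a lossless response $h$ of order at most $Cn$. By (\ref{eq:grid}), symmetry in $t$, and weak lower semicontinuity of the norm, $\|g-h\|_{L_2[0,1]}^2\le3\sigma_n(g,1)^2$.

\subsection{Proof of Proposition~\ref{prop:sharp}}
\label{app:sharp}
(i): Fix $1/2<\Theta<1$, and let $g(t)=\sum_{|i|\le M}e^{2\pi jit/\Theta}$, which is lossless. As $M\to\infty$, the function $g^2/((2M+1)\Theta)$ concentrates to unit masses at the multiples of $\Theta$. By (\ref{eq:HS}),
\begin{equation*}
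\frac{\|g\|_{L_2[0,1]}^2}{\sigma_0^2}\to\frac{3/2}{1/2+(1-\Theta)}.
\end{equation*}
A lossless $h$ of order at most $n$ satisfies $|h(t)|\le h(0)=\Tr\mathcal T_h\le\sqrt{2n}\,\|h\|_{L_2[0,1]}$. Expanding $\|g-h\|_{L_2[0,1]}^2$ and minimizing over the norm of $h$ gives
\begin{equation*}
E_n^2\ge\|g\|_{L_2[0,1]}^2-2n\|g\|_{L_1[0,1]}^2.
\end{equation*}
The first term grows like $M$, and the second is $O(\log^2M)$. Since $\sigma_k\le\sigma_0$, the claim follows by letting $M\to\infty$ and then $\Theta\to1$.

(ii): Choose distinct $\omega_1,\dots,\omega_{n/2}>0$, write $\partial=d/dt$, and put
\begin{equation*}
h_0(t):=\sum_i\cos\omega_it,\qquad\chi(z):=\prod_i(z^2+\omega_i^2),\qquad V:=\ker\chi(\partial).
\end{equation*}
Let $g=h_0+\delta$ with a constant $\delta>0$. The range of $\mathcal T_{h_0}$ is the $n$-dimensional space $V$, and $\mathcal T_g$ has rank $n+1$. The min-max principle on $V^\perp$ gives
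\begin{equation}
0<\sqrt2\,\sigma_n=\lambda_{n+1}\le\delta\,\dist_{L_2[0,1]}(1,V)^2.
\label{eq:up}
\end{equation}

Let $h=h_0+\delta f_\delta$ be lossless of order at most $n$, with error at most $E_n+\delta^2$. Since $E_n\le\delta$, the even functions $f_\delta$ are bounded in $L_2[-1,1]$. Along a sequence $\delta\to0$ they have a weak limit $f$. For small $\delta$, the compression of $\mathcal T_h$ to $V$ has a uniformly bounded inverse. Its Schur complement vanishes, because $\rank\mathcal T_h\le n$. Hence $\delta\langle u,\mathcal T_{f_\delta}v\rangle=O(\delta^2)$ for $u,v\perp V$, and so $\langle u,\mathcal T_fv\rangle=0$.

Take $u=\chi(\partial)\phi$ and $v=\chi(\partial)\psi$ for test functions $\phi,\psi$ on $(0,1)$. We find that $\chi(\partial)^2f=0$ on $(-1,1)$, in the sense of distributions and hence classically. Along the chosen sequence, therefore,
\begin{equation}
\liminf\sqrt2\,E_n/\delta\ge\|1-f\|_{L_2[-1,1]}\ge\dist_{L_2[-1,1]}(1,\ker\chi(\partial)^2).
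\label{eq:low}
\end{equation}

For a monic polynomial $Q$ of degree $k$ with $Q(0)\ne0$, on an interval of length $l$,
\begin{equation*}
\dist_{L_2}(1,\ker Q(\partial))=|Q(0)|\min\{\|w\|_{L_2}:\ Q(\partial)w=1\}.
\end{equation*}
Solutions of linear differential equations depend continuously on the coefficients. So, as $Q(z)\to z^k$, the minimum tends to the norm of the Legendre polynomial of that interval with leading coefficient $1/k!$, which is
\begin{equation*}
\mu_k(l):=\frac{l^{k+1/2}\,k!}{(2k)!\sqrt{2k+1}}.
\end{equation*}
The factors $\chi(0)^2$ cancel when (\ref{eq:low}) is divided by (\ref{eq:up}). Letting all $\omega_i\to0$ gives
\begin{equation*}
\sup_g\frac{E_n}{\sigma_n}\ge\frac{\mu_{2n}(2)}{\mu_n(1)^2}=\sqrt2\;4^n\binom{2n}{n}\binom{4n}{2n}^{-1}\frac{2n+1}{\sqrt{4n+1}}\sim2\sqrt n.
\end{equation*}

\subsection{Proof of Theorem~\ref{thm:long}}
\label{app:long}
\subsubsection{Lower bound}
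We follow an argument of Berezin \cite{Berezin}. Let $n=\lfloor r\tau\rfloor$, and let $\phi_1,\dots,\phi_n$ be orthonormal eigenfunctions of $\mathcal T_g$ for $\lambda_1,\dots,\lambda_n$, extended by zero outside $[0,\tau]$. Plancherel's formula and the Cauchy--Schwarz inequality give
\begin{equation*}
\lambda_i^2=\Big(\frac1{2\pi}\int\hat\phi_i^*S\hat\phi_i\,d\omega\Big)^2\le\frac1{2\pi}\int\hat\phi_i^*S^2\hat\phi_i\,d\omega.
\end{equation*}
The matrix $M(\omega):=\sum_{i\le n}\hat\phi_i\hat\phi_i^*$ satisfies $0\le M\le\tau I$ by Bessel's inequality, and $\frac1{2\pi}\int\Tr M\,d\omega=n\le r\tau$. Under these constraints, $\int\Tr(S^2M)d\omega$ is largest when the full weight $\tau$ is placed on the largest eigenvalues of $S$. Hence $\sum_{i\le n}\lambda_i^2\le\tau\int_0^rs(x)^2dx$. By (\ref{eq:HS}),
\begin{equation*}
E_n^2\ge\sigma_n^2\ge\int_0^\tau\Big(1-\frac t\tau\Big)\|g(t)\|_F^2dt-\frac12\int_0^rs(x)^2dx,
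\end{equation*}
and the right-hand side tends to $D(r)^2$.

\subsubsection{Upper bound}
Keep the spectral components of $S$ whose eigenvalues exceed $s(r)$, and as much of the level $s(r)$ as is needed, symmetrically in $\omega$. This gives $S'\ge0$ with
\begin{equation*}
\frac1{2\pi}\int\rank S'\,d\omega\le r,\qquad\frac1{4\pi}\int\|S-S'\|_F^2d\omega=D(r)^2.
\end{equation*}
On each set of positive frequencies where its rank is constant, approximate $S'$ in $L_2$ by a simple function with positive semidefinite values of at most that rank. Replace the level sets by finite unions of intervals, shrink these slightly, and smooth their indicator functions. For any $\eta>0$ we obtain a finite sum
\begin{equation*}
S_0(\omega)=\sum_i\big(\psi_i(\omega)M_i+\psi_i(-\omega)\overline{M_i}\big),\qquad\frac1\pi\sum_i|I_i|\rank M_i<r,
\end{equation*}
whose inverse Fourier transform $g_0$ satisfies $\|g-g_0\|_{L_2(0,\infty)}\le D(r)+\eta$. Here $M_i\ge0$, and $\psi_i\ge0$ is smooth with support in a bounded interval $I_i\subset(0,\infty)$.

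Let $\Theta=\tau+\sqrt\tau$. Since $g_0$ is a Schwartz function, Poisson's summation formula gives
\begin{equation*}
h(t):=\sum_{l\in\mathbb Z}g_0(t+l\Theta)=\frac1\Theta\sum_{k\in\mathbb Z}S_0(2\pi k/\Theta)e^{2\pi jkt/\Theta}.
\end{equation*}
For $t\in[0,\tau]$ and $l\ne0$ we have $|t+l\Theta|\ge|l|\sqrt\tau$. Hence $\|h-g_0\|_{L_2[0,\tau]}\to0$. For $v=(a+jb)/\sqrt2$ with real vectors $a,b$,
\begin{equation*}
vv^*e^{j\omega t}+\bar vv^Te^{-j\omega t}=\begin{bmatrix}a&b\end{bmatrix}\begin{bmatrix}\cos\omega t&\sin\omega t\\-\sin\omega t&\cos\omega t\end{bmatrix}\begin{bmatrix}a&b\end{bmatrix}^T
\end{equation*}
is lossless of order two. So $h$ is lossless of order at most $\sum_i(|I_i|\Theta/\pi+2)\rank M_i$, which is below $r\tau$ for large $\tau$. Thus $\limsup E_{\lfloor r\tau\rfloor}\le D(r)+\eta$, and $\eta$ was arbitrary. The formula for $N$ follows from the strict monotonicity of $D$ where it is positive.

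\subsection{Proof of Theorem~\ref{thm:power}}
\label{app:power}
Take any sequence of pairs $(\epsilon,\tau)$ with $\epsilon\to0$ and $\tau\ge\tau_0$. Put
\begin{equation*}
\Omega:=\epsilon^{-2/(2m-1)},\qquad\tau':=\Omega\tau\to\infty,\qquad g_\Omega(t):=\Omega^{m-1}g(t/\Omega).
\end{equation*}
Then $E_n(g_\Omega,\tau')=E_n(g,\tau)/\epsilon$, and $g_\Omega$ has the Fourier transform $S_\Omega(\omega)=\Omega^mS(\Omega\omega)$. Let $S_*(\omega)=\omega^{-m}S_\infty$ for $\omega>0$, and $S_*(-\omega)=\overline{S_*(\omega)}$. The functions $s$ and $D$ that belong to $S_*$ are
\begin{equation*}
s_*(x)=(\beta/x)^m,\qquad D_*(r)^2=\frac{\beta^{2m}r^{1-2m}}{4m-2}.
\end{equation*}
It suffices to prove that $E_{\lfloor r\tau'\rfloor}(g_\Omega,\tau')\to D_*(r)$ for every $r>0$. Indeed, this gives $N(\tau,\epsilon)/\tau'\to D_*^{-1}(1)$, which is the claim.

Fix $a>0$. Write $g_\Omega=g_{\rm lo}+g_{\rm hi}$ by restricting $S_\Omega$ to $|\omega|\le a$ and to $|\omega|>a$. Both parts are dissipative. On $|\omega|>a$, the function $S_\Omega$ converges to $S_*$ in $L_2$. Let $D_a$ be the function $D$ of this fixed high-frequency limit. Removing $[-a,a]$ discards eigenvalues of total normalized measure at most $pa/\pi$, so
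\begin{equation*}
D_*(r+pa/\pi)\le D_a(r)\le D_*(r).
\end{equation*}
By Theorem~\ref{thm:long} and the Lipschitz property, both $E_{\lfloor r\tau'\rfloor}(g_{\rm hi},\tau')$ and $\sigma_{\lfloor r\tau'\rfloor}(g_{\rm hi},\tau')$ tend to $D_a(r)$. Since $\mathcal T_{g_\Omega}\ge\mathcal T_{g_{\rm hi}}\ge0$, the lower bound in (\ref{eq:main}) yields
\begin{equation}
\liminf E_{\lfloor r\tau'\rfloor}(g_\Omega,\tau')\ge D_*(r+pa/\pi).
\label{eq:plow}
\end{equation}

For the low frequencies, let $l=\lceil e^2a\tau'\rceil$. If $|\omega|\le a$ and $0\le t\le\tau'$, then $e^{j\omega t}$ differs from its Taylor polynomial of degree $l-1$ by at most $(a\tau')^l/l!\le e^{-l}$. Take the trace of $\mathcal T_{g_{\rm lo}}$ over the orthogonal complement of the $pl$-dimensional space of vector polynomials of degree less than $l$. This gives
\begin{equation*}
\sum_{i>pl}\lambda_i(\mathcal T_{g_{\rm lo}})\le\frac{\tau'e^{-2l}}{2\pi}\int_{-a}^a\Tr S_\Omega\,d\omega=O\big(\tau'e^{-2l}\Omega^{m-1/2}\big),
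\end{equation*}
where the last step uses the Cauchy--Schwarz inequality and $S\in L_2$. The bound tends to zero because $\Omega\le\tau'/\tau_0$. Hence $\sigma_{pl}(g_{\rm lo},\tau')\to0$, and Theorem~\ref{thm:main} gives $E_{Cpl}(g_{\rm lo},\tau')\to0$. Adding the approximations of the two parts, we obtain
\begin{equation}
\limsup E_{\lfloor r\tau'\rfloor+Cpl}(g_\Omega,\tau')\le D_*(r).
\label{eq:pup}
\end{equation}
Here $Cpl/\tau'\to Cpe^2a$. Since $a$ is arbitrarily small and $D_*$ is continuous, (\ref{eq:plow}) and (\ref{eq:pup}) give the required limit.

\begin{thebibliography}{99}
\bibitem{SDD} H.~Sandberg, J.-C. Delvenne, and J.~C. Doyle, ``On lossless approximations, the fluctuation-dissipation theorem, and limitations of measurements,'' \emph{IEEE Trans. Automat. Control}, vol.~56, no.~2, pp.~293--308, 2011. arXiv:1009.2830.

\bibitem{deVega} I.~de~Vega, U.~Schollw\"ock, and F.~A. Wolf, ``How to discretize a quantum bath for real-time evolution,'' \emph{Phys. Rev. B}, vol.~92, 155126, 2015.

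\bibitem{Woods} M.~P. Woods, M.~Cramer, and M.~B. Plenio, ``Simulating bosonic baths with error bars,'' \emph{Phys. Rev. Lett.}, vol.~115, 130401, 2015.

\bibitem{Huang25} Z.~Huang, G.~Park, G.~K.-L. Chan, and L.~Lin, ``Coupled Lindblad pseudomode theory for simulating open quantum systems,'' arXiv:2506.10308, 2025.

\bibitem{Huang26} Z.~Huang, Z.~Ding, K.~Wang, J.~Kaye, X.~Li, and L.~Lin, ``Provably efficient long-time exponential decompositions of non-Markovian Gaussian baths,'' arXiv:2603.25708, 2026.

\bibitem{ChenCai} H.~Chen and Z.~Cai, ``Quantum simulation of non-Markovian open quantum systems via low-rank kernel compression and coupling dilution,'' arXiv:2610.29372, 2026.

\bibitem{Reynolds} D.~E. Reynolds, ``Coarse graining and control theory model reduction,'' arXiv:cond-mat/0309116, 2003.

\bibitem{KLMMS} M.~Kapralov, H.~Lawrence, M.~Makarov, C.~Musco, and K.~Sheth, ``Toeplitz low-rank approximation with sublinear query complexity,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2023. arXiv:2211.11328.

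\bibitem{MuscoSheth} C.~Musco and K.~Sheth, ``Sublinear time low-rank approximation of Toeplitz matrices,'' arXiv:2404.13757, 2024.

\bibitem{Krein} M.~G. Krein, ``Sur le probl\`eme du prolongement des fonctions hermitiennes positives et continues,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~26, pp.~17--22, 1940.

\bibitem{Montgomery} H.~L. Montgomery, \emph{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}. American Mathematical Society, 1994.

\bibitem{GS} U.~Grenander and G.~Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. University of California Press, 1958.

\bibitem{Widom} H.~Widom, ``Asymptotic behavior of the eigenvalues of certain integral equations,'' \emph{Trans. Amer. Math. Soc.}, vol.~109, pp.~278--295, 1963.

\bibitem{Davidson} K.~R. Davidson, ``Almost commuting Hermitian matrices,'' \emph{Math. Scand.}, vol.~56, pp.~222--240, 1985.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd~ed. Springer, 1976.

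\bibitem{Chan} T.~F. Chan, ``An optimal circulant preconditioner for Toeplitz systems,'' \emph{SIAM J. Sci. Statist. Comput.}, vol.~9, pp.~766--771, 1988.

\bibitem{Willems} J.~C. Willems, ``Dissipative dynamical systems part II: Linear systems with quadratic supply rates,'' \emph{Arch. Rational Mech. Anal.}, vol.~45, pp.~352--393, 1972.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

\bibitem{Berezin} F.~A. Berezin, ``Covariant and contravariant symbols of operators,'' \emph{Math. USSR Izv.}, vol.~6, pp.~1117--1151, 1972.
\end{thebibliography}

\end{document}
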